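\documentclass[groupedaddress,superscriptaddress]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\rho_{\rm diag}}

\begin{document}
\baselineskip=18pt

\title{The Geometry of Quantum Coherence and Discord for $N$-Qubit $X$ States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multipartite quantum discord of a class of $N$-qubit $X$ states that contains all GHZ-diagonal states. On this class the relative entropy of discord, the global discord, the conditional-measurement discord and the entropy gap of separable measurements coincide. An optimal measurement is either $\sigma_3$ on every qubit or equatorial on every qubit. This gives a necessary and sufficient condition for discord to equal the relative entropy of coherence. Equality holds on one third of the Bell-diagonal tetrahedron, but on all except a fraction $\exp[-\Theta(2^N)]$ of the GHZ simplex. For arbitrary $N$-qubit $X$ states we find the exact threshold below which the computational basis is optimal among all separable measurements. We also obtain exact conditions for the sudden transition and freezing of discord under local noise.
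\end{abstract}

\maketitle

\section{Introduction}

Coherence quantifies superposition with respect to a reference basis. Two standard measures are the $l_1$ norm $C_{l_1}(\rho)=\sum_{i\ne j}|\rho_{ij}|$ and the relative entropy of coherence $C_r(\rho)=S(\rd)-S(\rho)$ \cite{BCP}. Quantum discord quantifies the correlations that local measurements cannot capture \cite{OZ,HV}. The two notions are closely related, since the minimum of $C_r$ over product bases is the relative entropy of discord \cite{Modi,Yao}. To decide when they are equal, one has to decide when the computational basis is an optimal measurement.

For Bell-diagonal states the discord was found by Luo \cite{Luo}, and its level surfaces were described by Lang and Caves \cite{LC}. Using Luo's formula, Wang, Shao and Zhang \cite{WSZ} showed that discord equals $C_r$ exactly when the third correlation coefficient dominates the other two. Larger families are harder. Already for two-qubit $X$ states the optimal measurement can point in an intermediate direction \cite{Lu,Chen}.

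For $N$ qubits, the exact results known to us concern special families. Xu \cite{Xu} computed the global discord \cite{RS} of Werner--GHZ states and of the three-parameter family
\begin{equation}\label{M3}
\rho=2^{-N}\Big(I+\sum_{i=1}^3c_i\sigma_i^{\otimes N}\Big).
\end{equation}
Li \emph{et al.} \cite{Li} computed the conditional-measurement discord \cite{RLB} of the same three-parameter family, and Zhou \emph{et al.} \cite{Zhou} treated further special families. Rossetti \emph{et al.} \cite{Ros} studied the entropy gaps of product bases, local POVMs, LOCC and separable measurements, and showed that they differ in general.

In this article we evaluate all these quantities on a class of $X$ states of dimension $3\cdot2^{N-1}-1$. It contains the states of Refs.~\cite{WSZ,Xu,Li} and the whole $(2^N-1)$-dimensional simplex of GHZ-diagonal states. We locate the region in which discord equals coherence and estimate its volume. We then solve the equality problem for the separable entropy gap on all $N$-qubit $X$ states. Finally we follow the states under local nondissipative channels.

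\section{Geometry of coherence and discord for balanced $X$ states}

We begin with the states. Let $N\ge2$ and $d=2^N$. Label the computational basis by strings $y\in\{\pm1\}^N$, where $y_j$ is the eigenvalue of $\sigma_3$ on qubit $j$. An $X$ state has nonzero entries only at the positions $(y,y)$ and $(y,-y)$. Its reduced states on fewer than $N$ qubits are diagonal.

Write $\gamma y$ for the componentwise product of two strings. The bit flips that preserve the diagonal form a group,
\[
G=\{\gamma\in\{\pm1\}^N:\ \rho_{\gamma y,\gamma y}=\rho_{yy}\text{ for all }y\}.
\]
We call an $X$ state \emph{balanced} if for each $j$ some $\gamma\in G$ has $\gamma_j=-1$. No condition is placed on the anti-diagonal. The one-qubit marginals of a balanced state are maximally mixed.

Every $X$ state with $\rho_{yy}=\rho_{-y,-y}$ is balanced; we call these states \emph{flip-symmetric}. Those with real entries are the GHZ-diagonal states, that is, the mixtures of the vectors $(|y\rangle\pm|{-y}\rangle)/\sqrt2$. The states (\ref{M3}) are also balanced, because any two qubits can be flipped together.

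We consider four discords. Logarithms are to base two, and POVMs have finitely many outcomes. The observational entropy of a POVM $M$ is
\[
S_M(\rho)=-\sum_x\Tr(\rho M_x)\log\frac{\Tr(\rho M_x)}{\Tr M_x}.
\]
\begin{itemize}
\item The relative entropy of discord $D_R$ is the minimum of $S_M(\rho)-S(\rho)$ over tensor products of one-qubit orthonormal bases \cite{Modi}.
\item The separable entropy gap $D_S$ is the infimum of the same difference over all POVMs with fully separable elements \cite{Ros}. The gaps for local POVMs and for LOCC lie between $D_S$ and $D_R$.
\item The global discord $D_G$ is the least loss of the total correlation $\sum_jS(\rho_j)-S(\rho)$ under a product of one-qubit von Neumann measurements \cite{RS,Xu}.
\item For the conditional discord \cite{RLB}, qubits $1,\dots,N-1$ are measured in turn, and each basis may depend on the earlier outcomes. Let $S_j$ be the average entropy of qubit $j$ conditioned on the first $j-1$ outcomes. Then $D_C=\min\sum_{j=1}^NS_j-S(\rho)$. For $N=2$ this is the discord of Ref.~\cite{OZ}.
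\end{itemize}

The answer involves two numbers. Let $\langle\cdot\rangle$ be the uniform average over $y$, and put $f(y)=d\rho_{yy}$ and $\eta(q)=q\log q$. The first number depends only on the diagonal:
\begin{equation}
K=\langle\eta(f)\rangle=N-S(\rd).
\end{equation}
The second depends only on the anti-diagonal. With $\sigma(\phi)=\sigma_1\cos\phi+\sigma_2\sin\phi$, set
\begin{equation}
T(\phi)=\Tr\Big[\rho\bigotimes_j\sigma(\phi_j)\Big]=\sum_y\rho_{y,-y}\,e^{iy\cdot\phi},
\qquad \tau=\max_\phi T(\phi)=T(\phi^*).
\end{equation}
Shifting one angle by $\pi$ reverses the sign of $T$, so $|T|\le\tau\le1$. Up to normalization, $\tau$ is the norm that appears in the separability theory of $X$ states \cite{HK,HHK}.

A qubit whose Bloch vector has length $t$ has entropy $1-k(t)$, where
\begin{equation}\label{k}
k(t)=\frac{\eta(1+t)+\eta(1-t)}2=\frac1{\ln2}\sum_{m\ge1}\frac{t^{2m}}{2m(2m-1)} .
\end{equation}
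The series shows that $k(\sqrt u)$ is increasing and convex on $[0,1]$, and that $t^2/(2\ln2)\le k(t)\le t^2$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every balanced $X$ state, $D_R$, $D_S$, $D_G$ and $D_C$ have the common value}
\begin{equation}\label{main}
D(\rho)=N-S(\rho)-\max\{K,k(\tau)\}=C_r(\rho)-\max\{0,\,k(\tau)-K\}.
\end{equation}
\emph{It is attained by measuring $\sigma_3$ on each qubit if $K\ge k(\tau)$, and by measuring $\sigma(\phi_j^*)$ on qubit $j$ otherwise. The value of $D_C$ does not depend on the order of the qubits and is unchanged if POVMs are allowed. In particular,}
\begin{equation}\label{crit}
D(\rho)=C_r(\rho)\quad\Longleftrightarrow\quad S(\rd)\le N-k(\tau).
\end{equation}

\noindent\emph{Proof.} \emph{Step 1: product measurements.} This step applies to every $X$ state. Let $P$ be a pure product projector with Bloch angles $\theta_j\in[0,\pi]$ and $\phi_j$. Define
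\begin{equation}\label{wmu}
w(y)=\prod_j(1+y_j\cos\theta_j),\qquad \mu=\prod_j\sin\theta_j .
\end{equation}
Then $\langle w\rangle=1$. The diagonal of $dP$ is $w$, and its anti-diagonal part is $\mu\bigotimes_j\sigma(\phi_j)$. Hence
\begin{equation}\label{q}
q:=d\Tr(\rho P)=\langle wf\rangle+\mu T(\phi).
\end{equation}

By the log-sum inequality, refining a POVM cannot increase $S_M$. For $D_S$ we may therefore take $M_x=d\,\omega_xP_x$, where the $P_x$ are pure product projectors and the $\omega_x$ are probabilities. For such a POVM,
\begin{equation}\label{gain}
N-S_M(\rho)=\sum_x\omega_x\eta(q_x).
\end{equation}
The diagonal and anti-diagonal parts of $\sum_xM_x=I$ give, with $T_x=T(\phi_x)$,
\begin{equation}\label{compl}
\sum_x\omega_xw_x(y)=1\quad\text{for all }y,\qquad \sum_x\omega_x\mu_xT_x=0 .
\end{equation}
For the computational basis, (\ref{gain}) equals $K$. For the basis of the observables $\sigma(\phi_j^*)$, half of the outcomes have $q=1+\tau$ and half have $q=1-\tau$, so (\ref{gain}) equals $k(\tau)$.

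\emph{Step 2: a consequence of balance.} For each $j$, exactly half of the elements of $G$ have $\gamma_j=-1$. The geometric mean of $w(\gamma y)$ over $\gamma\in G$ is therefore $\prod_j(1-\cos^2\theta_j)^{1/2}=\mu$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\bar w(y):=\frac1{|G|}\sum_{\gamma\in G}w(\gamma y)\ge\mu,\qquad
\frac1{|G|}\sum_{\gamma\in G}w(\gamma y)\,w(\gamma y')\ge\mu^2 .
\end{equation}
Both bounds also hold when the products in (\ref{wmu}) run over a subset of the qubits.

\emph{Step 3: separable measurements.} We split off a uniform component from $\bar w$, as in Doeblin's minorization of a Markov kernel. Since $f$ is $G$-invariant and $\langle f\rangle=1$, Eq.~(\ref{q}) becomes
\[
q=\langle(\bar w-\mu)f\rangle+\mu(1+T).
\]
By (\ref{amgm}), this is a convex combination of the numbers $f(y)$ and $1+T$. On $[-\tau,\tau]$ the convex function $\eta(1+T)$ lies below its chord $k(\tau)+\lambda T$, whose slope $\lambda$ depends only on $\tau$. Jensen's inequality thus gives
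\[
\eta(q)\le\langle(\bar w-\mu)\eta(f)\rangle+\mu k(\tau)+\lambda\mu T .
\]
Sum over the outcomes and use (\ref{compl}). With $\bar\mu=\sum_x\omega_x\mu_x\in[0,1]$, we obtain
\[
N-S_M(\rho)\le(1-\bar\mu)K+\bar\mu\,k(\tau)\le\max\{K,k(\tau)\}.
\]
One of the two bases in Step 1 attains this bound, so $D_S$ and $D_R$ equal (\ref{main}). The marginals are maximally mixed both before and after a product von Neumann measurement, so $D_G=D_R$.

\emph{Step 4: one term of the conditional discord.} We allow an arbitrary POVM at each stage. By concavity of the entropy, we may assume that its elements have rank one.

Fix $j$. A history $x$ of the first $j-1$ outcomes has POVM element $2^{j-1}\omega_xP_x$, where $P_x$ is a pure product projector on those qubits. Define $w=w_x$ and $\mu=\mu_x$ by (\ref{wmu}), with the products taken over those qubits. Completeness again gives $\sum_x\omega_x=1$ and $\sum_x\omega_xw_x=1$.

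Let $\E$ denote expectation with respect to the distribution $\rho_{yy}$. Put $z=(y_1,\dots,y_{j-1})$ and
\[
b(z)=\E[y_j\,|\,z],\qquad g=\E[w],\qquad h=\E[wb].
\]
The history has probability $\omega_xg$, and $g=\E[\bar w]\ge\mu$. If $g=0$, the history contributes nothing, and we set $\mu^2/g=0$.

For $g>0$, the conditional Bloch vector of qubit $j$ has third component $h/g$. Its transverse part vanishes if $j<N$. If $j=N$, its component in the direction $\phi_N$ is $\mu T(\phi)/g$. The length $\ell$ of the vector therefore satisfies
\begin{equation}\label{ell}
g^2\ell^2\le h^2+\mu^2\tau_j^2,\qquad \tau_j=0\ \ (j<N),\qquad \tau_N=\tau .
\end{equation}

Let $z'$ be an independent copy of $z$. For $\gamma\in G$ we have $b(\gamma z)=\gamma_jb(z)$. So both the law of $(z,z')$ and the function $(b(z)-b(z'))^2$ are invariant under $(z,z')\mapsto(\gamma z,\gamma z')$. The second bound in (\ref{amgm}), together with $\E[b]=0$, gives
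\[
g\,\E[wb^2]-h^2=\tfrac12\E\big[w(z)w(z')(b(z)-b(z'))^2\big]
\ge\tfrac12\mu^2\,\E\big[(b(z)-b(z'))^2\big]=\mu^2\E[b^2].
\]
Since $b^2$ is $G$-invariant, (\ref{ell}) now yields
\[
\ell^2\le\E\Big[\frac{g\bar w-\mu^2}{g^2}\,b^2\Big]+\frac{\mu^2}{g^2}\,\tau_j^2 .
\]
The weights on the right are nonnegative, because $g\ge\mu$ and $\bar w\ge\mu$, and their total is one. Applying the increasing convex function $k(\sqrt u)$ gives
\[
g\,k(\ell)\le\E\big[(\bar w-\mu^2/g)\,k(b)\big]+(\mu^2/g)\,k(\tau_j).
\]
Summing over histories, we find
\begin{equation}\label{Sj}
1-S_j\le(1-\nu_j)K_j+\nu_jk(\tau_j),\qquad
K_j=\E[k(b)],\qquad \nu_j=\sum_x\omega_x\frac{\mu_x^2}{g_x}.
\end{equation}
Here $K_j=1-H(y_j|y_1,\dots,y_{j-1})\ge0$. The chain rule for the Shannon entropy gives $\sum_jK_j=K$.

\emph{Step 5: summing the terms.} We claim that $1=\nu_1\ge\nu_2\ge\dots\ge\nu_N\ge0$. Take a history $x$ with $g_x>0$, and put $\zeta=h_x/g_x\in[-1,1]$. Write the next POVM as $\{2\alpha_oP_o\}$, so that $\sum_o\alpha_o=1$ and $\sum_o\alpha_o\cos\theta_o=0$. The extended history has
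\[
\omega_{xo}=\omega_x\alpha_o,\qquad g_{xo}=g_x(1+\zeta\cos\theta_o),\qquad
\mu_{xo}^2=\mu_x^2\sin^2\theta_o\le\mu_x^2(1-\zeta^2\cos^2\theta_o).
\]
Thus $\mu_{xo}^2/g_{xo}\le(\mu_x^2/g_x)(1-\zeta\cos\theta_o)$. Averaging over $o$ and $x$ proves the claim, since extensions of a history with $g_x=0$ contribute zero.

Summing (\ref{Sj}) over $j$, we conclude that
\[
N-\sum_jS_j\le(1-\nu_N)K+\nu_Nk(\tau)\le\max\{K,k(\tau)\}.
\]
Measuring $\sigma_3$ throughout gives $1-S_j=K_j$ for every $j$. Measuring $\sigma(\phi_j^*)$ gives $S_j=1$ for $j<N$ and $S_N=1-k(\tau)$. Hence the bound is attained and $D_C$ equals (\ref{main}). The numbers $K$ and $\tau$ do not depend on the order of the qubits. \hfill$\square$

\medskip
For the states (\ref{M3}) we have $K=k(c_3)$ and $\tau=\max\{|c_1|,|c_2|\}$. Equation (\ref{main}) then reproduces the known values \cite{Luo,Xu,Li}, and (\ref{crit}) reads $|c_3|\ge\max\{|c_1|,|c_2|\}$. For $N=2$ this is the condition of Ref.~\cite{WSZ}, where $c_3$ should be read as $|c_3|$.

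In general, the only optimization left in (\ref{main}) is the maximum of the trigonometric polynomial $T$. One always has $\tau\le C_{l_1}$. Equality holds whenever local phase rotations can make the anti-diagonal nonnegative, and then
\[
C_r-D=\max\{0,\,k(C_{l_1})-K\}.
\]
For three qubits with real anti-diagonal entries, $\tau$ is computed in Ref.~\cite{HK}.

Criterion (\ref{crit}) has a simple geometric form. If $K\ge1$, every state with the given diagonal has $D=C_r$. If $K<1$, the states with that diagonal and $D=C_r$ form a convex set, namely the intersection of the state space with a ball of the norm $\tau$.

For $N=2$ the equality region fills one third of the tetrahedron, by the permutation symmetry of $c_1,c_2,c_3$. For many qubits it fills nearly the whole simplex.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $v_N$ be the fraction of the Euclidean volume of the GHZ simplex on which $D\ne C_r$. There are constants $a,A>0$ such that $e^{-A2^N}\le v_N\le e^{-a2^N}$ for all large $N$.}

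\medskip\noindent\emph{Proof.} Let $y$ run over the $n=2^{N-1}$ strings with $y_1=1$. A uniformly random state in the simplex has eigenvalues $E_y^\pm/\Sigma$, where the $E_y^\pm$ are independent exponential variables of mean one and $\Sigma$ is their sum. With $\Gamma_y=E_y^++E_y^-$ and $L_y=E_y^+-E_y^-$,
\[
f(\pm y)=\frac{n\Gamma_y}{\Sigma},\qquad T(\phi)=\frac1\Sigma\sum_yL_y\cos(y\cdot\phi).
\]

The means of $\Gamma_y$ and $\sqrt{\Gamma_y}$ are $2$ and $3\sqrt\pi/4<1.35$. By Chernoff's bound, outside an event of probability $e^{-\Omega(n)}$ we have $\Sigma\ge1.9n$ and $\sum_y\sqrt{\Gamma_y}\le1.35n$. Jensen's inequality then gives
\[
K\ge-2\log\langle\sqrt f\rangle\ge\log\frac{1.9}{1.35^2}>\frac1{25}.
\]
Since $k(\tau)\le\tau^2$, a violation of (\ref{crit}) now requires $\tau>1/5$.

Consider the grid on which each $\phi_j$ is a multiple of $2\pi/(4N)$. A unit vector in the plane is a nonnegative combination of two grid directions, with total weight at most $1/\cos(\pi/4N)$. The function $T$ is multilinear in the vectors $(\cos\phi_j,\sin\phi_j)$, and $\cos^N(\pi/4N)\ge1/2$. So $\tau>1/5$ forces $T>1/10$ at one of the $(4N)^N$ grid points, and there $\sum_yL_y\cos(y\cdot\phi)>0.19n$.

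The moment generating function of $L_y$ is $(1-s^2)^{-1}$. Taking $s=0.1$, the last event has probability at most $e^{-0.019n}(0.99)^{-n}\le e^{-0.008n}$ at each grid point. A union bound proves the upper estimate.

For the lower estimate, suppose that $E_y^+\in[1,1.1]$ and $E_y^-\in[0,0.1]$ for all $y$. This event has probability $e^{-O(n)}$. On it, $f\le1.2$ and $T(0)\ge3/4$. Hence $K\le\log1.2<0.4<k(\tau)$, and (\ref{crit}) fails. \hfill$\square$

\medskip
The common value of $D$ and $C_r$ does not tend to zero. For a flip-symmetric state, diagonalizing the $2\times2$ blocks gives
\begin{equation}\label{Cr}
C_r=\sum_y\rho_{yy}\,k(\xi_y),\qquad \xi_y=|\rho_{y,-y}|/\rho_{yy},
\end{equation}
where the sum runs over all $y$ with $\rho_{yy}>0$. In the random model, $\xi_y=|L_y|/\Gamma_y$ is uniform on $[0,1]$ and independent of $\Gamma_y$. By the law of large numbers and Theorem 2, both $D$ and $C_r$ converge in probability to $\int_0^1k(t)\,dt=1-1/(2\ln2)$.

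We can also treat the ordinary bipartite discord of a GHZ-diagonal state across any cut $A|B$, with collective measurements allowed on $A$:
\[
D_A=S(\rho_A)-S(\rho)+\min_M\sum_x\Pr(x)\,S(\rho_{B|x}).
\]
Each pair of strings $\pm a$ on $A$ spans a qubit, and so does each pair $\pm b$ on $B$. Accordingly $\rho=\bigoplus_{a,b}\pi_{ab}\rho^{ab}$, where the $\pi_{ab}$ are probabilities and $\rho^{ab}$ is Bell-diagonal with coefficients $c_i^{ab}$. Put $J_i^a=\sum_b\pi_{ab}k(c_i^{ab})$.

\medskip\noindent\textbf{Proposition 3.} \emph{For every GHZ-diagonal state and every cut,}
\[
C_r-D_A=\sum_a\Big(\max_iJ_i^a-J_3^a\Big).
\]
\emph{Thus $D_A=C_r$ if and only if $J_3^a\ge\max\{J_1^a,J_2^a\}$ for all $a$.}

\medskip\noindent\emph{Proof.} The state is block diagonal in $a$. By concavity, we may take each POVM element to have rank one and to lie in a single block. Let $\pi_a=\sum_b\pi_{ab}$. The outcomes in block $a$ have total probability $\pi_a$. An outcome with unit Bloch vector $\mathbf n$ leaves $B$ with entropy
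\[
H(\pi_{\cdot|a})+1-\sum_b\pi_{b|a}\,k\Big(\sqrt{\textstyle\sum_in_i^2(c_i^{ab})^2}\Big)
\ge H(\pi_{\cdot|a})+1-\frac{\max_iJ_i^a}{\pi_a},
\]
by convexity of $k(\sqrt u)$. A Pauli measurement in each block attains the bound. Since $\rho_A=\bigoplus_a\pi_aI/2$, we get
\[
D_A+S(\rho)=H(\pi)+2-\sum_a\max_iJ_i^a .
\]
Subtract this from $S(\rd)=H(\pi)+2-\sum_aJ_3^a$. \hfill$\square$

\section{Geometry of the equality region for general $X$ states}

We now drop the assumption of balance. For $r>0$, define
\begin{equation}
B_r(y)=f(y)\ln\frac{f(y)}r-f(y)+r\ge0,\qquad
\kappa(r)=\inf_{u\in\mathbb R^N}\big\langle B_r(y)\,e^{u\cdot y}\big\rangle,
\end{equation}
and set
\begin{equation}
\tau_c=\inf_{r>s>0}\frac{\kappa(r)+\kappa(s)}{\ln(r/s)} .
\end{equation}
These quantities depend only on the diagonal of $\rho$. The minimization that defines $\kappa$ is convex. It is the one used by Ha, Han and Kye \cite{HHK} to characterize $X$-shaped entanglement witnesses. Pairing $y$ with $-y$ shows that $\kappa(r)\ge\langle\sqrt{B_r(y)B_r(-y)}\rangle$, with equality for $N=2$.

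\medskip\noindent\textbf{Theorem 4.} \emph{An $N$-qubit $X$ state has $D_S=C_r$ if and only if $\tau\le\tau_c$. In that case $D_R$ and the entropy gaps for local POVMs and LOCC also equal $C_r$.}

\medskip\noindent\emph{Proof.} In this proof we use natural logarithms in $\eta$ and $K$. We must decide when $\sum_x\omega_x\eta(q_x)\le K$ for every POVM of Step 1.

For $q\ge0$ we have $\eta(q)=\sup_{r>0}[q(1+\ln r)-r]$. Substituting (\ref{q}) gives
\begin{equation}\label{leg}
\eta(q)-\langle w\eta(f)\rangle=\sup_{r>0}\big[\mu T(1+\ln r)-\langle wB_r\rangle\big].
\end{equation}
If $\mu>0$, write $\cos\theta_j=\tanh u_j$. Then $w(y)=\mu e^{u\cdot y}$. Hence $\langle wB_r\rangle\ge\mu\kappa(r)$, and this also holds when $\mu=0$.

Suppose that $\tau\le\tau_c$. Then $\tau\ln r-\kappa(r)\le\tau\ln s+\kappa(s)$ for all $r,s>0$. If $\tau>0$, choose $\lambda$ so that $\tau\lambda$ lies between the supremum of the left side and the infimum of the right side. If $\tau=0$, take $\lambda=0$. In both cases
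\[
\tau|\ln r-\lambda|\le\kappa(r)\qquad\text{for all }r>0.
\]
Since $|T|\le\tau$, the right side of (\ref{leg}) is at most $\mu T(1+\lambda)$. Summing over outcomes and using (\ref{compl}) gives $\sum_x\omega_x\eta(q_x)\le K$. Thus $D_S=C_r$. The other gaps lie between $D_S$ and $C_r$.

Suppose instead that $\tau>\tau_c$. Then there are $r_+>r_->0$ and $u_\pm\in\mathbb R^N$ such that
\[
\delta:=\tau\ln(r_+/r_-)-\langle B_{r_+}e^{u_+\cdot y}\rangle-\langle B_{r_-}e^{u_-\cdot y}\rangle>0 .
\]
Let $P_\pm$ be the product projectors with $\cos\theta_j=\tanh u_{\pm,j}$. Give $P_+$ the azimuths $\phi^*$, and give $P_-$ the same azimuths with the first shifted by $\pi$. Then $T_\pm=\pm\tau$.

Consider the $2^{N-1}$ unitaries $U$ that apply $\sigma_3$ to an even number of qubits. They leave $\rho$ invariant. Averaging a matrix over conjugation by them keeps only its diagonal and anti-diagonal. Take as POVM elements all the operators $(2\epsilon/\mu_\pm)UP_\pm U^\dagger$. Their anti-diagonal parts cancel, so their sum is diagonal, with entries $\epsilon(e^{u_+\cdot y}+e^{u_-\cdot y})$.

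For small $\epsilon>0$, we can complete this to a separable POVM by adding positive multiples of the projectors $|y\rangle\langle y|$. Using (\ref{leg}) at $r=r_\pm$, we obtain
\[
\sum_x\omega_x\eta(q_x)-K=\epsilon\sum_\pm\frac{\eta(q_\pm)-\langle w_\pm\eta(f)\rangle}{\mu_\pm}\ge\epsilon\delta>0 .
\]
Therefore $D_S<C_r$. \hfill$\square$

\medskip
For every diagonal, then, the region $D_S=C_r$ is again cut out by a ball of the norm $\tau$. Only the radius changes. For balanced states, (\ref{amgm}) gives $\kappa(r)=\langle B_r\rangle$, and Theorem 4 reduces to (\ref{crit}).

Without balance the discords can differ, and $\tau\le\tau_c$ is not necessary for $D_R=C_r$. Consider
\[
\rho=\tfrac14\big(I\otimes I+\tfrac12\sigma_3\otimes I+\tfrac14\sigma_1\otimes\sigma_1\big).
\]
This state has an eigenbasis of product vectors, so $D_S=0<C_r$. Now take a product of one-qubit bases, with polar angle $\theta$ on the first qubit. Then (\ref{gain}) equals $\frac12\sum_\pm k(\frac12\cos\theta\pm t)$ for some $|t|\le\frac14\sin\theta$. On $[-\frac34,\frac34]$ we have $k''\le16/(7\ln2)$, so this is at most
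\[
k(\tfrac12)\cos^2\theta+\frac{\sin^2\theta}{14\ln2}\le k(\tfrac12)=K .
\]
Hence $D_R=C_r$.

\section{Dynamics of coherence and discord under local nondissipative channels}

Conjugation by a Pauli string preserves the $X$ form and the group $G$. Mixtures of such conjugations therefore map balanced states to balanced states. The four channels studied in Ref.~\cite{WSZ} are of this kind: bit flip, phase flip, bit-phase flip, and generalized amplitude damping at its unital point. Theorem 1 thus gives the discord along the whole evolution.

Let each qubit undergo the phase flip channel, with Kraus operators $\sqrt{1-p/2}\,I$ and $\sqrt{p/2}\,\sigma_3$, where $0\le p\le1$. The diagonal is fixed, and the anti-diagonal is multiplied by $\beta=(1-p)^N$. In terms of the initial values of $K$ and $\tau$,
\begin{equation}\label{dyn}
D(p)=C_r(p)-\max\{0,\,k(\beta\tau)-K\}.
\end{equation}
If $K\ge k(\tau)$, discord equals coherence for all $p$. Otherwise, define $t_*\in[0,\tau)$ by $k(t_*)=K$. Then $D<C_r$ for $p<p_*$ and $D=C_r$ for $p\ge p_*$, where
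\[
p_*=1-(t_*/\tau)^{1/N}.
\]
This extends the sudden transition known for Bell-diagonal states \cite{Maz} and for the family (\ref{M3}) \cite{Xu} to all balanced states. We can also say exactly when the discord is frozen.

\medskip\noindent\textbf{Proposition 5.} \emph{Let $\rho$ be a flip-symmetric $X$ state that is not diagonal. Under phase flip noise, $D(p)$ is constant on some interval of positive length if and only if}
\[
K<k(\tau)\qquad\text{\emph{and}}\qquad|\rho_{y,-y}|=\tau\rho_{yy}\ \text{ \emph{for all} }y .
\]
\emph{In that case $D(p)=K$ for $0\le p\le p_*$.}

\medskip\noindent\emph{Proof.} By (\ref{Cr}), $C_r(p)$ is strictly decreasing. So an interval on which $D$ is constant contains a subinterval on which $k(\beta\tau)>K$. There, Eqs.~(\ref{k}), (\ref{Cr}) and (\ref{dyn}) give
\[
D=K+\frac1{\ln2}\sum_{m\ge1}\frac{\beta^{2m}}{2m(2m-1)}\Big(\sum_y\rho_{yy}\xi_y^{2m}-\tau^{2m}\Big).
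\]
This power series is constant on an interval only if every bracket vanishes. The brackets with $m=1$ and $m=2$ say that $\xi_y^2$ has mean $\tau^2$ and variance zero. Hence $\xi_y=\tau$ whenever $\rho_{yy}>0$. The remaining anti-diagonal entries vanish by positivity. Conversely, these conditions make every bracket vanish. \hfill$\square$

\medskip
Finally, apply the bit flip channel, with Kraus operators $\sqrt{1-p/2}\,I$ and $\sqrt{p/2}\,\sigma_1$, to each qubit of the GHZ state. The state remains a mixture of the vectors $(|y\rangle+|{-y}\rangle)/\sqrt2$. So $\tau=1$, and $C_r=1$ is frozen, as in Ref.~\cite{Yu}. Theorem 1 gives
\[
D(p)=\min\{1,K(p)\}.
\]
The diagonal is the distribution of $N$ noisy copies of one uniform bit. Hence $K(p)=Nk(1-p)-I_N$, where $I_N\in[0,1]$ is the mutual information between the bit and its copies. The bounds on $k$ then show that
\[
D=C_r=1\quad\text{if }(1-p)^2\ge\frac{4\ln2}N,\qquad\qquad D<C_r\quad\text{if }(1-p)^2<\frac1N .
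\]
For two qubits the discord falls below the coherence immediately. For every $N\ge3$ it stays at exactly one bit on an initial interval, and for large $N$ that interval ends only when $1-p$ is of order $N^{-1/2}$.

\section{Summary}

We have shown that four multipartite discords coincide on all balanced $N$-qubit $X$ states and are given by Eq.~(\ref{main}). Neither tilted, adaptive nor general separable measurements improve on the better of two fixed product bases. Discord equals the relative entropy of coherence exactly when $S(\rd)\le N-k(\tau)$, and this fails only on a doubly exponentially small fraction of the GHZ simplex. We have also given the exact equality condition for the bipartite discord of GHZ-diagonal states across any cut, and exact conditions for transition and freezing under phase flip noise.

For arbitrary $X$ states, $\tau\le\tau_c$ is necessary and sufficient for the separable entropy gap to equal the coherence. For the relative entropy of discord of unbalanced states it is only sufficient, and we have not obtained an exact criterion in that case.

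\end{document}
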